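# Hard Lefschetz theorem for valuations without positive curvature.

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all tuples of convex bodies with smooth support functions whose mixed Lefschetz operator is injective on smooth translation invariant valuations. We also determine the tuples for which it is an isomorphism without loss of derivatives. The criteria are rank conditions on the Hessians of the support functions, and they carry over to the product of valuations. Then we show that on continuous valuations injectivity can fail even for a strictly convex body with $C^1$ boundary.

## 0 Introduction.

Alesker [2] proved that multiplication by $V_1^{n-2k}$ is an isomorphism between the spaces of even smooth translation invariant valuations on $\mathbb R^n$ of degrees $k$ and $n-k$. The parity assumption was removed in [4], [3]. The strongest version known to us is due to Bernig, Kotrbatý and Wannerer [6]. They replace the Euclidean ball by $n-2k$ arbitrary bodies with smooth boundary and strictly positive curvature. We recall their result in Section 4 (Theorem 4.1).

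In this article we drop the curvature assumption. The Lefschetz operator of a convex body preserves smooth valuations exactly when the support function of the body is smooth. Such a body may have edges and vertices, and the hard Lefschetz theorem may fail for it. Our main result, Theorem 2.1, covers all tuples of such bodies and all degrees $1\le k<n/2$. It gives a necessary and sufficient condition for injectivity, and another one for invertibility without loss of derivatives. As a consequence, multiplication stays injective when the factors $V_1$ are replaced by the length valuations of arbitrary smooth strictly convex norms (Corollary 2.7).

The theorem of [2] also gives injectivity on continuous valuations. So one would like the Lefschetz operator to be injective on all continuous valuations whenever the bodies have no singular boundary points. In Section 3 we show that this is false for every $k\ge2$ (Theorem 3.1). There we also treat a class of non-smooth support functions and say what remains open.

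The origins of the methods are discussed in Section 4. Standard facts on mixed volumes and mixed area measures can be found in [13].

## 1 Background.

Let $Val_k$ be the Banach space of continuous translation invariant $k$-homogeneous valuations on $\mathbb R^n$. Its norm is $\sup_{K\subset B}|\phi(K)|$, where $B$ is the unit ball. Let $Val_k^{sm}$ be the dense subspace of smooth valuations. We work with real valuations, since complexification changes nothing. For a convex body $C$ and a tuple $\mathbf C=(C_1,\dots,C_m)$ put
$$(L_C\phi)(K)=\frac{d}{dt}\Big|_{t=0}\phi(K+tC),\qquad L_{\mathbf C}=L_{C_1}\circ\dots\circ L_{C_m}.$$
These operators are bounded, because $\phi(K+tC)$ is a polynomial in $t\geq 0$ of degree at most $n$. A support function $h_C$ is called smooth if it is $C^\infty$ outside the origin. In this case $C$ is strictly convex, so it is a point or has non-empty interior.

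We will need some linear algebra. Let $E$ be a real vector space of dimension $N$. Put $\Lambda^{p,q}(E)=\Lambda^pE\otimes\Lambda^qE$, and multiply in $\Lambda(E)=\bigoplus\Lambda^{p,q}(E)$ by taking wedge products in both factors. Homogeneous elements commute up to sign.

For $v\in E$ let $\theta_v=v\otimes v$. These elements generate a commutative algebra $\bigoplus_j\mathcal A^j(E)$, and $\mathcal A^1(E)=Sym^2E$. Given a basis, we identify $\mathcal A^N$ with $\mathbb R$ by $\theta_{e_1}\cdots\theta_{e_N}=1$. The space $\mathcal A^j$ is the irreducible $GL(E)$-module of highest weight $(2,\dots,2,0,\dots,0)$ with $j$ twos. Hence the pairing $\mathcal A^j\times\mathcal A^{N-j}\to\mathbb R$ is perfect, and
$$\dim\mathcal A^j=\frac1{j+1}\binom Nj\binom{N+1}j.$$

For $v\neq0$ one has $\theta_v\alpha=0$ if and only if the image of $\alpha$ in $\Lambda(E/v)$ vanishes. We then say that $\alpha=0$ in $E/v$. For $X\in E^*$ let $\iota_X$ be the contraction in the first factor. An element $\alpha\in\mathcal A^j$ is symmetric. Therefore it lies in $\Lambda(W)$, for a subspace $W\subset E$, if and only if $\iota_X\alpha=0$ for all $X$ in the annihilator $W^\perp$.

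Let $\omega_1,\dots,\omega_m\in Sym^2E$ be positive semidefinite, and let $I\subset[m]=\{1,\dots,m\}$. Denote by $W_I\subset E$ the range of $\sum_{i\in I}\omega_i$, and put
$$r(I)=\dim W_I,\qquad \Omega_I=\prod_{i\in I}\omega_i,\qquad\Omega=\Omega_{[m]},\qquad I^c=[m]\setminus I.$$
The function $r$ is submodular: $r(I\cup J)+r(I\cap J)\le r(I)+r(J)$.

**1.1 Definition.** The tuple $(\omega_1,\dots,\omega_m)$ is called *$s$-positive* if $r(I)\ge|I|+s$ for every non-empty $I\subset[m]$.

An $s$-positive tuple in $E$ is $(s-1)$-positive in $E/v$.

**1.2 Theorem.** *(1) (Timorin [15]) Let $N=2j+l$, let $\eta_0,\dots,\eta_l$ be positive definite, and let $T=\eta_1\cdots\eta_l$. If $\alpha\in\mathcal A^j$ and $\alpha\eta_0T=0$, then $(-1)^j\alpha^2T\ge0$.*

*(2) (Hu–Xiao [10, Theorem A]) If a tuple is $s$-positive, then multiplication by $\Omega$ is injective on $\Lambda^{p,q}$ for $p+q\le s$.*

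In the references these results are stated for complex forms, and $\theta_v$ corresponds to $\sqrt{-1}\,dz_v\wedge d\bar z_v$. Part (2) is stated there for $m=N-p-q$. The general case follows by appending positive definite forms.

**1.3 Proposition.** *Let $j\geq1$ and $N=2j+l$. Let $\eta_0,\dots,\eta_l$ be positive semidefinite and $T=\eta_1\cdots\eta_l$. Assume that $\eta_0T$ is injective on $\mathcal A^{j-1}$. If $\alpha\in\mathcal A^j$ and $\alpha\eta_0T=0$, then $(-1)^j\alpha^2T\ge0$. In the case of equality, $\alpha T=\rho\,\eta_0T$ for some $\rho\in\mathcal A^{j-1}$.*

**Proof.** By duality $\eta_0T:\mathcal A^j\to\mathcal A^{N-j+1}$ is onto. So its kernel $P$ varies continuously under small perturbations of the $\eta_i$. By Theorem 1.2(1) the form $(-1)^j\alpha^2T$ is therefore positive semidefinite on $P$. If it vanishes at $\alpha$, then $\alpha T$ annihilates $P$ by the Cauchy–Schwarz inequality. The annihilator of $P$ is $\mathcal A^{j-1}\eta_0T$. Q.E.D.

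**1.4 Proposition.** *Let $m+2j\le N$. If a tuple is not $2j$-positive, then $\sigma\Omega=0$ for some non-zero $\sigma\in\mathcal A^j$.*

**Proof.** For some $I$ the space $W_I$ lies in a subspace $W$ of dimension $d=|I|+2j-1\ge2j$. Multiplication by $\Omega_I$ maps $\mathcal A^j(W)$ to $\mathcal A^{d-j+1}(W)$. The target is zero if $j=0$. Otherwise its dimension is $\dim\mathcal A^{j-1}(W)<\dim\mathcal A^j(W)$. Q.E.D.

Now let $N=n-1$. Extend $f\in C^\infty(S^{n-1})$ to a $1$-homogeneous function, and let $\omega_f(u)\in Sym^2(u^\perp)$ be its Hessian at $u\in S^{n-1}$. We write $\omega_C$ for $\omega_{h_C}$. The mixed volume, extended by multilinearity, is the symmetric form
$$V(f_0,\dots,f_N)=\frac1{n!}\int_{S^{n-1}}f_0\,\omega_{f_1}\cdots\omega_{f_N}\,du.\tag{1}$$

**1.5 Theorem** ([12], [4], [5]; see [6, Sections 2 and 3]). *Let $1\le k\le n-1$. The space $Val^{sm}_{n-k}$ consists of the finite sums*
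$$\phi=\frac{n!}{(n-k)!}\sum V(f_1,\dots,f_k,\cdot\,[n-k]),\qquad f_i\in C^\infty(S^{n-1}).$$
*The section $\tau_\phi=\sum\omega_{f_1}\cdots\omega_{f_k}$ of the bundle $\mathcal A^k(u^\perp)$ depends only on $\phi$ and determines $\phi$. For $k\le n-2$ the space $\mathcal E_k$ of these sections is defined by linear differential equations (it corresponds to the closed vertical forms on the sphere bundle).*

In particular, for $k\le n-2$, a smooth section which is an $L^2$-limit of elements of $\mathcal E_k$ belongs to $\mathcal E_k$. For such $k$ we also have $\tau_{L_C\phi}=\omega_C\tau_\phi$ when $h_C$ is smooth.

We will use affine charts. An open hemisphere projects radially onto an affine hyperplane $H\cong\mathbb R^N$. Restriction of linear functionals, followed by a rescaling, identifies every $u^\perp$ with the fixed space $E=(\mathbb R^N)^*$ so that $\omega_f$ becomes the ordinary Hessian of $f|_H$. Let $e_a=dx_a$, and regard the first factor of $\Lambda(E)$ as differential forms. Then $\omega_f=\sum_a d(\partial_af)\otimes e_a$. Hence all products of Hessians are closed.

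## 2 Hard Lefschetz theorem for degenerate bodies.

In this section $1\le k<n/2$, and
$$m=n-2k,\qquad j=k-1,\qquad N=n-1=m+2j+1.$$
We denote by $\|\cdot\|_s$ the Sobolev norms on the sphere.

**2.1 Theorem.** *Let $C_1,\dots,C_m$ be convex bodies with smooth support functions $h_1,\dots,h_m$, and let $\omega_i=\omega_{h_i}$. Consider $L_{\mathbf C}:Val^{sm}_{n-k}\to Val^{sm}_k$.*

*(1) This map is injective if and only if, for $u$ in a dense subset of the sphere,*
$$\operatorname{rank}\sum_{i\in I}\omega_i(u)\ge|I|+2k-2\quad\text{for all non-empty }I\subset[m].\tag{2}$$

*(2) It is an isomorphism satisfying $\|\tau_\phi\|_0\le c\,\|\tau_{L_{\mathbf C}\phi}\|_0$ for some constant $c$ if and only if, for every $u$,*
$$\operatorname{rank}\sum_{i\in I}\omega_i(u)\ge|I|+2k-1\quad\text{for all non-empty }I\subset[m].\tag{3}$$
*In this case such an estimate holds in every norm $\|\cdot\|_s$, $s\in\mathbb N$, and $L_{\mathbf C}$ is injective on all of $Val_{n-k}$.*

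**2.2 Remark.** The criterion in part (1) says that for every $I$ the area measure of order $|I|+2k-2$ of $\sum_{i\in I}C_i$ has full support. For a single body it does not depend on $k$: *$L_C^{n-2k}$ is injective on $Val_{n-k}^{sm}$ if and only if $S_{n-2}(C,\cdot)$ has full support.*

The criterion holds if all $C_i$ have $C^1$ boundary. Indeed, $\nabla h_i$ is then injective on the sphere, so $\omega_i$ is non-degenerate on an open dense set by the constant rank theorem. The theorem of [6] concerns the case when all $\omega_i$ have rank $n-1$ everywhere. Condition (3) holds, for example, if $\omega_1$ has rank at least $2k$ everywhere and the other bodies are balls.

The main difficulty comes from the sets $I$ for which (2) is an equality. We call a non-empty set $I$ *tight* if $r(I)=|I|+2j$.

**2.3 Lemma.** *Let $\dim E=m+2j+1$, and let $(\omega_1,\dots,\omega_m)$ be $2j$-positive. Let $0\ne\rho\in\mathcal A^j$ satisfy $\rho\,\omega_1\Omega=0$. Then there is a largest tight set $J$ containing $1$, and $\rho\in\Lambda(W_J)$.*

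**Proof.** If no tight set contains $1$, then the tuple with $\omega_1$ repeated is $2j$-positive, contrary to Theorem 1.2(2). By submodularity the union of two tight sets containing $1$ is tight. So $J$ exists. We may assume $j\ge1$, and we must show that $\iota_X\rho=0$ for $X\in W_J^\perp$. Note that the tuple with $\omega_1$ repeated is $(2j-1)$-positive.

We use induction on $m-|J|$. If $J=[m]$, then $\iota_X\omega_i=0$ for all $i$. Hence $(\iota_X\rho)\,\omega_1\Omega=0$, and $\iota_X\rho=0$ by Theorem 1.2(2).

Otherwise fix $i\notin J$, and put $T=\omega_1\Omega_{[m]\setminus\{i\}}$ and $W_i=W_{\{i\}}$. For any $v\ne0$, Proposition 1.3 applies in $E/v$ with $\eta_0=\omega_i$. It shows that the quadratic form $v\mapsto(-1)^j\rho^2T\theta_v$ is positive semidefinite. Since $\rho^2T\omega_i=0$, this form vanishes on $W_i$. So for $0\neq v\in W_i$ there is $\psi\in\mathcal A^{j-1}(E/v)$ with $\rho T=\psi\,\omega_iT$ in $E/v$. Multiplying by $\omega_i$ we get $\psi\,\omega_i^2T=0$ in $E/v$.

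No tight set contains both $1$ and $i$. Hence the tuple with both $\omega_1$ and $\omega_i$ repeated is $(2j-1)$-positive in $E$, and $(2j-2)$-positive in $E/v$. Thus $\psi=0$, and
$$\rho\,\omega_1\Omega_{[m]\setminus\{i\}}=0\quad\text{in }E/v.$$

Let $v\in W_i$ be generic, so that $v\in W_S$ only when $W_i\subset W_S$. For $S\subset[m]\setminus\{i\}$ the rank of $S$ in $E/v$ is $r(S\cup\{i\})-1$ if $W_i\subset W_S$, and $r(S)$ otherwise. So the tuple without $\omega_i$ is $2j$-positive in $E/v$, and $J$ is still its largest tight set containing $1$. By the induction hypothesis,
$$\theta_v\,\iota_X\rho=0\quad\text{for all }X\in W_J^\perp\text{ with }X(v)=0.\tag{4}$$
By continuity (4) holds for all $v\in W_i\setminus W_J$.

Fix $X\in W_J^\perp$. Since $J\cup\{i\}$ is not tight, the image of $W_i$ in $E/W_J$ has dimension at least $2$. So $W_i\cap\ker X$ is not contained in $W_J$, and by continuity $\theta_v\,\iota_X\rho=0$ for all $v\in W_i\cap\ker X$. This space has dimension at least $2j$. Hence $\iota_X\rho\in\Lambda^{j-1,j}$ is annihilated by a positive semidefinite form of rank at least $2j$. By Theorem 1.2(2), $\iota_X\rho=0$. Q.E.D.

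Let us return to the sphere. Let $G$ be the open dense set where all the functions $r(I)$ are locally constant. If (2) holds on a dense set, then it holds on $G$, and all $C_i$ have non-empty interior. We assume this in the next two lemmas.

Put $h_I=\sum_{i\in I}h_i$. For $p_0\in G$ define the *leaf*
$$\ell_I(p_0)=\{u\in S^{n-1}:\nabla h_I(u)=\nabla h_I(p_0)\}.$$
It is the set of unit vectors in a normal cone of $\sum_{i\in I}C_i$. This cone is pointed, so the leaf lies in an affine chart. There it is the compact convex set on which $h_I$ coincides with its tangent affine function at $p_0$. In particular $\ell_I(p_0)\subset\ell_{I'}(p_0)$ for $I'\subset I$. The following fact is classical (compare [8]).

**2.4 Lemma.** *At every point of $\ell=\ell_I(p_0)$, including the boundary points, $W_I$ is the annihilator of the direction space of $\ell$. Consequently $W_{I'}$ is constant on $\ell$ for every $I'\subset I$.*

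**Proof.** We may assume that $h_I\ge0$ in the chart, with zero set $\ell$. By the constant rank theorem $\dim\ell=N-r(I)(p_0)$, and $p_0$ is in the relative interior of $\ell$. Let $p\in\ell$. Since $\nabla h_I$ is constant on $\ell$, the space $W_I(p)$ annihilates the direction space of $\ell$.

Write $p_0=(1-t)p_1+tp$ with $p_1\in\ell$ and $0<t<1$. By convexity $h_I(p_0+tz)\le t\,h_I(p+z)$ for all $z$. Hence $D^2h_I(p)\ge tD^2h_I(p_0)$, and the rank at $p$ is at least the rank at $p_0$. Q.E.D.

**2.5 Lemma.** *Let $R$ be a finite sum of products of $m+j$ Hessians of smooth functions. Assume that at every $q\in G$ with $R(q)\ne0$ there is a tight set $J\ni1$ such that*
$$R=\nu\,\Omega_{J^c}\quad\text{for some }\nu\in\Lambda^{|J|+j,\,|J|+j}(W_J).\tag{5}$$
*Then $R=0$.*

**Proof.** We call such a set $J$ a *carrier* at $q$. Let $Q_I$ denote the image of $\Omega_{I^c}$ in $\Lambda(E/W_I)$. We will repeatedly use the following observation.

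$(*)$ *Suppose that at some point $r(S)\ge|S|+2j$ for all $S\ni1$, and that $J\ni1$ is tight. Then $Q_J\ne0$, and multiplication by $\Omega_{J^c}$ is injective on $\Lambda(W_J)$.*

Indeed, $(\omega_i)_{i\notin J}$ is $0$-positive in $E/W_J$, so $Q_J\neq0$ by Theorem 1.2(2). Choose a complement of $W_J$. For $\nu\in\Lambda(W_J)$, the component of $\nu\,\Omega_{J^c}$ of highest degree in this complement is $\nu\otimes Q_J$.

**2.6 Claim.** *Let $I\ni1$ be tight at $p_0\in G$. Then $R\cdot\Lambda^{j,j}(W_I)=0$ at every point of $\ell_I(p_0)$ where $Q_I\ne0$.*

Assume the claim for the moment. Let $p_0\in G$, $R(p_0)\ne0$, and let $J$ be a carrier at $p_0$. The claim and $(*)$ give $\nu\cdot\Lambda^{j,j}(W_J)=0$. Since $\dim W_J=|J|+2j$, this forces $\nu=0$, a contradiction. So $R$ vanishes on $G$, and hence everywhere. Q.E.D.

**Proof** of Claim 2.6. We use induction on $|I|$ and work in a chart containing $\ell=\ell_I(p_0)$. Let $\ell^*$ be the set of points of $\ell$ where $Q_I\ne0$ and $R\cdot\Lambda^{j,j}(W_I)\ne0$. It is open in $\ell$ by Lemma 2.4. Suppose that it is not empty.

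*Step 1. At $p\in\ell^*$ we have $r(S)\ge|S|+2j$ for all $S\ni1$.*

Since $Q_I\ne0$, we have $r(S\cup I)\ge r(I)+|S\setminus I|$. By Lemma 2.4, $r(S\cap I)$ is the same as at $p_0$, so it is at least $|S\cap I|+2j$. Now apply submodularity.

*Step 2. Every $p\in\ell^*$ has a neighbourhood $O$ in the chart such that $R\neq 0$ on $O$ and all carriers at points of $G\cap O$ contain $I$. Moreover, (5) holds at $p$ with a set $J\supset I$ which is tight at $p$.*

Let $J$ be a carrier along a sequence of points of $G$ converging to $p$. At least one such $J$ exists, since $G$ is dense and $R(p)\ne0$. By semicontinuity of the rank and Step 1, $J$ is tight at $p$. So the spaces $W_J$ converge to $W_J(p)$ along the sequence. By $(*)$ at $p$ the corresponding elements $\nu$ are bounded. Hence (5) holds at $p$.

It remains to show that $J\supset I$. Suppose that $I'=I\cap J\ne I$. By submodularity and Step 1, $I'$ is tight at $p$. By Lemma 2.4 it is tight at $p_0$. Also $p\in\ell_{I'}(p_0)$, and $Q_{I'}(p)\ne0$ by $(*)$. The induction hypothesis and $(*)$ give $\nu\cdot\Lambda^{j,j}(W_{I'})=0$ at $p$.

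Put $b=|I\setminus J|=\dim W_I/W_{I'}$. For $\gamma\in\Lambda^{j,j}(W_I)$ the element $\Omega_{I\setminus J}\,\gamma$ belongs to $\Lambda^{b+j,\,b+j}(W_I)$. This space lies in the ideal generated by $\Lambda^{j,j}(W_{I'})$. Therefore $\nu\,\Omega_{I\setminus J}\,\gamma=0$, and $R\gamma=0$ at $p$. This contradicts $p\in\ell^*$.

*Step 3. Construction of divergence free vector fields.*

Put $r=|I|+2j$. Choose affine coordinates $x=(x',x'')\in\mathbb R^r\times\mathbb R^{N-r}$ in which $\ell$ is a convex body with non-empty interior in the plane $\{x'=0\}$. Let $y_a=\partial_ah_I$ for $1\le a\le N$. Then $\ell$ is a level set of $(y_1,\dots,y_N)$, and $dy_a\in W_I$ at every point of the chart. On $\ell$ both $e_1,\dots,e_r$ and $dy_1,\dots,dy_r$ are bases of $W_I$, and $\Delta=\det(\partial_ay_b)_{a,b\le r}$ is positive. So we can fix
$$\gamma=dy_{a_1}\wedge\dots\wedge dy_{a_j}\otimes e_{b_1}\wedge\dots\wedge e_{b_j},$$
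with all indices at most $r$, such that $R\gamma\ne0$ at some point of $\ell^*$. Define two matrix functions by
$$M^{ab}=R\gamma\,(e_a\otimes e_b),\qquad Q^{ab}=\theta_{e_1}\cdots\theta_{e_r}\,\Omega_{I^c}\,(e_a\otimes e_b).$$

Since $R\gamma$ is closed, the vector fields $X^b=\sum_aM^{ab}\partial_a$ are divergence free. On each neighbourhood $O$ from Step 2 we have
$$X^by_a=R\gamma\,(dy_a\otimes e_b)=0\quad\text{for all }a,b.\tag{6}$$
Indeed, at a point of $G\cap O$ with carrier $J$, the first factor of $\nu\gamma\,(dy_a\otimes e_b)$ lies in $\Lambda^{|J|+2j+1}W_J=0$. The rest follows by continuity.

The entries $Q^{ab}$ vanish unless $a,b>r$. On the plane $\{x'=0\}$ the matrix $Q$ represents the product of the Hessians of the restrictions of $h_i$, $i\notin I$, to this plane. Hence it is symmetric, positive semidefinite and divergence free in $x''$. On $\ell$ it vanishes exactly where $Q_I$ does.

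At a point of $\ell^*$ use (5) with $J\supset I$. Both $\nu\gamma$ and $\theta_{e_1}\cdots\theta_{e_r}\Omega_{J\setminus I}$ have top degree in $\Lambda(W_J)$, and the second element is not zero. So $M$ is a multiple of $Q$. At the other points of $\ell\cap\{Q\neq0\}$ we have $M=0$. Thus
$$M=\Delta\,c\,Q\quad\text{on }\ell\cap\{Q\ne0\},\qquad c=\frac{\operatorname{tr}M}{\Delta\operatorname{tr}Q},$$
and $\{c\ne0\}\subset\ell^*$.

*Step 4. Integration over the leaf.*

Let $p\in\ell^*$ be in the relative interior of $\ell$. In the local coordinates $(y_1,\dots,y_r,x'')$ the Lebesgue measure has density $\Delta^{-1}$. By (6) the fields $X^b$ have only $x''$-components in these coordinates. The level set of $(y_1,\dots,y_r)$ through $p$ coincides with $\ell$ near $p$. Hence $\Delta^{-1}M=cQ$ is divergence free along $\ell$ near $p$, that is,
$$Q\,\nabla c=0.\tag{7}$$

Now let $p\in\ell^*$ be in the relative boundary of $\ell$. By (6) the trajectory of $X^b$ through $p$ stays in $\ell$ for small times of both signs. So for every outer normal $\mathbf n$ of $\ell$ at $p$,
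$$c\,Q\,\mathbf n=0.\tag{8}$$

Put $P=\min(c_+,1)\,Q$ on $\ell\cap\{Q\neq0\}$, and $P=0$ on the rest of $\ell$. Where $Q\ne0$ we have
$$P=\min\big((\Delta^{-1}\operatorname{tr}M)_+,\ \operatorname{tr}Q\big)\,\frac{Q}{\operatorname{tr}Q},$$
and the gradient of $Q/\operatorname{tr}Q$ is $O(1/\operatorname{tr}Q)$. Hence $P$ is Lipschitz on $\ell$.

By (7), $\operatorname{div}P=0$ almost everywhere on $\{c>0\}$. Outside this set $P=0$, so its derivative vanishes almost everywhere there. By (8), $P\mathbf n=0$ on $\partial\ell$. The divergence theorem gives
$$\int_\ell\operatorname{tr}P\,dx''=\int_\ell\operatorname{div}(Px'')\,dx''=0.$$
Hence $c\le0$. Replacing $\gamma$ by $-\gamma$ we get $c=0$, contrary to the choice of $\gamma$. Q.E.D.

**Proof** of Theorem 2.1. *Sufficiency in part (1).* Let $L_{\mathbf C}\phi=0$ and $\tau=\tau_\phi=\sum\omega_{f_1}\cdots\omega_{f_k}$. Then $\tau\Omega=0$. Put $T=\omega_2\cdots\omega_m$. On $G$ multiplication by $\Omega$ is injective on $\mathcal A^{k-1}$. By Proposition 1.3 we have $(-1)^k\tau^2T\ge0$ on $G$, and hence everywhere. After a translation $h_1>0$. By the symmetry of (1),
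$$\int h_1\,\tau^2T\,du=\sum\int f_1\,\omega_{f_2}\cdots\omega_{f_k}\,\tau\Omega\,du=0.$$
So $\tau^2T=0$.

By Proposition 1.3 again, at each point of $G$ we have $\tau T=\rho\,\Omega$ with $\rho\in\mathcal A^j$. Moreover $\rho\,\omega_1\Omega=\tau\Omega=0$. By Lemma 2.3 the form $R=\tau T$ satisfies (5) with $\nu=\rho\,\Omega_J$. Lemma 2.5 gives $\tau T=0$.

In particular $\tau\,\omega_BT=0$, and the tuple $(B,C_2,\dots,C_m)$ again satisfies (2). So we can replace the bodies by $B$ one at a time. The last step gives $\tau\,\omega_B^{m-1}=0$. Since $N=m-1+2k$, Theorem 1.2(2) yields $\tau=0$. Hence $\phi=0$.

*Necessity in part (1).* Suppose that (2) fails on a non-empty open set. By Proposition 1.4 the kernel of $\Omega$ on $\mathcal A^j$ is non-zero there. On a smaller open set it is a vector bundle with a nowhere vanishing smooth section $\sigma$.

Fix a point $u_0$ of this set. Powers of positive definite forms span $\mathcal A^{N-j}$, and $N-j=n-k$. So there is an ellipsoid $K_0$ with $\sigma\,\omega_{K_0}^{n-k}\ne0$ at $u_0$. Let $g\ge0$ be a bump function with small support around $u_0$. Products of Hessians give a local frame of $\mathcal A^j$. Hence $g\sigma=\sum f_0\,\omega_{f_1}\cdots\omega_{f_j}$, where the functions $f_0$ are supported in $\operatorname{supp}g$. Put
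$$\phi=\sum V(f_0,\dots,f_j,\cdot\,[n-k])\in Val^{sm}_{n-k}.$$
If $h_K$ is smooth, then $n!\,\phi(K)=\int g\sigma\,\omega_K^{n-k}\,du$. Thus $\phi(K_0)\ne0$ and $L_{\mathbf C}\phi=0$.

*Sufficiency in part (2).* In a chart consider the first order operator $\tau\mapsto(d\tau,\nabla(\Omega\tau))$ on sections of $\mathcal A^k$. Let us check that its symbol is injective. Suppose that $\xi\ne0$, $(\xi\otimes1)\tau=0$ and $\Omega\tau=0$. By symmetry also $(1\otimes\xi)\tau=0$, so $\tau=\theta_\xi\sigma$ with $\sigma\in\Lambda^{j,j}$. Then $\sigma\Omega=0$ in $E/\xi$, where the tuple is $2j$-positive. Hence $\sigma=0$ in $E/\xi$, and $\tau=0$.

The standard elliptic estimate now gives
$$\|\tau\|_s\le c_s\big(\|\Omega\tau\|_s+\|\tau\|_{s-1}\big),\qquad\tau\in\mathcal E_k,\ s\ge0.$$
The last term can be omitted for $s=0$. Otherwise, by Rellich's lemma, a sequence in $\mathcal E_k$ converges in $L^2$ to a closed form $\tau\ne0$ with $\Omega\tau=0$. By elliptic regularity $\tau$ is smooth, so $\tau\in\mathcal E_k$. This contradicts part (1). By induction on $s$ we get $\|\tau\|_s\le c_s'\|\Omega\tau\|_s$ for all $s\in\mathbb N$.

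Put $\Omega_t=\prod_i(\omega_i+t\omega_B)$. For each $s$ and all sufficiently small $t$ it follows that $\|\tau\|_s\le2c_s'\|\Omega_t\tau\|_s$. Let $\psi\in Val_k^{sm}$. For $t>0$ Theorem 4.1 applies to the bodies $C_i+tB$, and it gives $\tau_t\in\mathcal E_k$ with $\Omega_t\tau_t=\tau_\psi$. As $t\to0$ the forms $\tau_t$ stay bounded in every Sobolev norm. A subsequence converges in $C^\infty$ to $\tau\in\mathcal E_k$ with $\Omega\tau=\tau_\psi$. So $L_{\mathbf C}$ is bijective, and it is an isomorphism by the open mapping theorem.

Let $h_K$ be smooth. By surjectivity and polarization, $\omega_K^{n-k}=\Omega\sum_\alpha a_\alpha\omega_{K_\alpha}^k$ for finitely many bodies $K_\alpha$ with smooth support functions. By (1) and Theorem 1.5, for every $\phi\in Val^{sm}_{n-k}$,
$$\phi(K)=\frac{k!}{(n-k)!}\sum_\alpha a_\alpha\,(L_{\mathbf C}\phi)(K_\alpha).$$
By density this holds for all $\phi\in Val_{n-k}$. Such bodies $K$ are dense, so $L_{\mathbf C}$ is injective on $Val_{n-k}$.

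*Necessity in part (2).* Suppose that $r(I)\le|I|+2j$ at $u_0$. Choose $0\neq\xi\in u_0^\perp$, with $\xi\in W_I$ if $W_I\ne0$. The tuple is not $2j$-positive in $u_0^\perp/\xi$. By Proposition 1.4 there is a sum $\sigma$ of products of $j$ Hessians such that $\theta_\xi\sigma\ne0$ and $\theta_\xi\sigma\Omega=0$ at $u_0$.

Let $f=\lambda^{-2}g\cos(\lambda\langle\xi,u\rangle)$, where $g$ is a bump function, and let $\tau=\omega_f\,\sigma\in\mathcal E_k$. Denote by $\xi(u)$ the projection of $\xi$ to $u^\perp$. Then
$$\tau=-g\cos(\lambda\langle\xi,u\rangle)\,\theta_{\xi(u)}\,\sigma+O(\lambda^{-1}).$$
If $\lambda\to\infty$ and then the support of $g$ shrinks to $u_0$, the ratio $\|\Omega\tau\|_0/\|\tau\|_0$ tends to zero. Q.E.D.

We now pass to the product of valuations. Alesker's Fourier transform [3] is an isomorphism $\mathbb F:Val_k^{sm}\to Val_{n-k}^{sm}$ of the complexified spaces. It preserves parity and takes the product to the convolution of [5]. On even valuations it replaces the Klain function $F\mapsto\mathrm{Kl}(F)$ by $F\mapsto\mathrm{Kl}(F^\perp)$. Convolution with $nV(C,\cdot\,[n-1])$ is the operator $L_C$.

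Let $h=h_C$ be a norm which is smooth outside the origin, and put $\psi_h=\mathbb F^{-1}\big(\tfrac n2V(C,\cdot\,[n-1])\big)$. Comparing Klain functions we see that $\psi_h$ is the even $1$-homogeneous valuation with $\psi_h([0,v])=h(v)$. For the Euclidean norm $\psi_h=V_1$.

**2.7 Corollary.** *Let $h_1,\dots,h_{n-2k}$ be norms which are smooth outside the origin. Multiplication by $\psi_{h_1}\cdots\psi_{h_{n-2k}}$ is an injection $Val_k^{sm}\to Val_{n-k}^{sm}$ if and only if (2) holds on a dense set. The same criterion holds for even and for odd valuations separately. It is satisfied if all the norms are strictly convex. If (3) holds everywhere, the multiplication is an isomorphism.*

**Proof.** Apply $\mathbb F$ and use Theorem 2.1 and Remark 2.2. Only the assertion on parity needs a comment. The element $\phi$ of the kernel constructed above has $\tau_\phi$ supported in a small cap. So its even and odd parts are both non-zero. They lie in the kernel because the bodies are symmetric. Q.E.D.

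For example, injectivity holds for the $\ell_4$-norm, whose Hessian vanishes at the coordinate vectors.

## 3 The non-smooth case.

First we show that Theorem 2.1(1) does not extend to continuous valuations, even if the body has no singular points.

**3.1 Theorem.** *Let $2\le k<n/2$. There exist a zonoid $C$ with smooth support function and $C^1$ boundary, and a non-zero even valuation $\phi\in Val_{n-k}$, such that*
$$\phi(K+tC)=\phi(K)\quad\text{for all }K\text{ and all }t\ge0.$$
*Thus $L_C^{n-2k}$ is injective on $Val^{sm}_{n-k}$, while already $L_C$ is not injective on $Val_{n-k}$.*

**Proof.** Fix a $2$-plane $\Pi$ with unit disc $D$. Let $u_\Pi$ be the projection of $u$ to $\Pi$, and let $\Sigma=\{u\in S^{n-1}:|u_\Pi|\ge1/2\}$. For $g\in C(S^{n-1})$ define $\phi_g\in Val_{n-k}$ by
$$\phi_g(K)=\int g\,dS(K[n-k],D,B[k-2];\cdot).$$

**3.2 Claim.** *Let $0<\delta\le1/4$, and let $F$ be a finite set of unit vectors at distance at most $\delta$ from $\Pi$. Then the union of the great spheres $v^\perp\cap S^{n-1}$, $v\in F$, has an open neighbourhood $U$ such that*
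$$\|\phi_g\|\le74\,n\operatorname{vol}(B)\,\delta^2$$
*for every continuous $g$ with $0\le g\le1$ which vanishes outside $U\cap\Sigma$.*

The bound does not depend on the number of elements of $F$. Let us first deduce the theorem.

Let $u\ne u'$ be unit vectors and $\delta>0$. There is a unit vector $v$ within distance $\delta$ of $\Pi$ which *separates* them, that is, $\langle u,v\rangle\langle u',v\rangle<0$. To find it, take a unit vector $w\in\Pi\cap u^\perp$. Perturb it by a small multiple of $u$ if $\langle u',w\rangle\ne0$, and by a small multiple of $u-u'$ otherwise.

Fix an even continuous function $g_0\ne0$ with $0\le g_0\le1$, supported in $\Sigma$. Then $\phi_{g_0}(B)>0$. Choose $\delta_l\in(0,1/4]$ with $74\,n\operatorname{vol}(B)\sum_l\delta_l^2<\phi_{g_0}(B)$. By compactness there is a finite set $F_l$, within distance $\delta_l$ of $\Pi$, which separates all pairs with $|u-u'|\ge1/l$.

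Let $U_l$ be the neighbourhood given by the claim for $F_l$. Choose an even continuous function $\chi_l$ with values in $[0,1]$, supported in $U_l$, and equal to $1$ on a smaller neighbourhood $U_l'$ of the same great spheres. Put $g_l=(1-\chi_l)g_{l-1}$. The claim applies to $g_{l-1}-g_l$. Hence the valuations $\phi_{g_l}$ converge to an even valuation $\phi\in Val_{n-k}$ with $\phi(B)>0$.

Choose a smooth even function $f_l\ge0$ on the sphere which is positive on $F_l$, and such that $v^\perp\cap S^{n-1}\subset U_l'$ for all $v\in\operatorname{supp}f_l$. Let $Z_l$ be the zonoid with support function $\int|\langle u,v\rangle|f_l(v)\,dv$. A mixed area measure with the argument $[-v,v]$ is concentrated on $v^\perp$. So one with the argument $Z_l$ is concentrated on $U_l'$. Since $g_i=0$ on $U_l'$ for $i\ge l$, we get $\phi(K+tZ_l)=\phi(K)$.

Choose $t_l>0$ so that $f=\sum t_lf_l$ converges in $C^\infty$, and put $C=\sum t_lZ_l$. Then $h_C$ is smooth, and $\phi(K+tC)=\phi(K)$ by continuity. Any two distinct unit vectors $u,u'$ are separated by some $v$ with $f(v)>0$. Hence $h_C(u+u')<h_C(u)+h_C(u')$. So no boundary point of $C$ has two outer unit normals, and $\partial C$ is $C^1$. The last assertion follows from Remark 2.2. Q.E.D.

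**Proof** of Claim 3.2. Let $v\in F$ and $u\in\Sigma\cap v^\perp$. We have $\omega_D(u)=|u_\Pi|^{-1}\theta_w$, where $w$ is a unit vector in $\Pi\cap u^\perp$. Write $v=aw+b\,u_\Pi/|u_\Pi|+v'$ with $v'\perp\Pi$. Then $|v'|\le\delta$, and $\langle u,v\rangle=0$ gives $|b|\le2\delta$. Hence $a^2\ge1/2$ and $|v-aw|\le3\delta$. Therefore
$$\omega_D(u)\le4\,\theta_{aw}\le8\,\theta_v+72\,\delta^2\omega_B(u).$$

Let $Y_v$ be the ellipsoid with support function $s\sqrt{\langle u,v\rangle^2+s^2|u|^2}$. On $v^\perp\cap S^{n-1}$ its Hessian is $\theta_v+s^2\omega_B$. Put $Y=8\sum_{v\in F}Y_v+73\,\delta^2B$, and take $s>0$ so small that $Y\subset74\,\delta^2B$. The form $\omega_Y-\omega_D$ is positive definite on the compact set $\Sigma\cap\bigcup_{v\in F}v^\perp$. So it is positive definite on $\Sigma\cap U$ for a suitable neighbourhood $U$.

Let $K\subset B$ have a smooth support function. Near $\Sigma$ the measure defining $\phi_g(K)$ has the density $\omega_K^{n-k}\omega_D\,\omega_B^{k-2}/N!$. Products of positive semidefinite forms are non-negative. Hence
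$$0\le\phi_g(K)\le\frac1{N!}\int\omega_K^{n-k}\omega_Y\,\omega_B^{k-2}\,du=nV(K[n-k],Y,B[k-1])\le74\,n\operatorname{vol}(B)\,\delta^2.$$
By continuity this holds for all $K\subset B$. Q.E.D.

Next we keep the valuations smooth and allow non-smooth support functions. By Alexandrov's theorem the Hessians $\omega_i$ still exist almost everywhere.

**3.3 Proposition.** *Let $1\le k<n/2$, and let $C_1,\dots,C_{n-2k}$ be convex bodies with non-empty interior. Assume that $S_{n-1}(B+\sum_i C_i,\cdot)$ is absolutely continuous and that (3) holds almost everywhere. Then $L_{\mathbf C}$ is injective on $Val_{n-k}^{sm}$.*

**Proof.** A body with smooth support function is a Minkowski summand of a large ball. So all mixed area measures of such bodies and of the $C_i$ are absolutely continuous. For any body $K$, the absolutely continuous part of $S_{n-1}(K,\cdot)$ has the density $\omega_K^N/N!$ (see [11]). By polarization, (1) holds for smooth functions and the $h_i$ together.

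If $L_{\mathbf C}\phi=0$, it follows that $\tau\Omega=0$ almost everywhere, where $\tau=\tau_\phi$. The first part of the proof of Theorem 2.1 now gives $\tau T=\rho\,\Omega$ and $\rho\,\omega_1\Omega=0$ almost everywhere. There are no tight sets, so $\rho=0$ by Lemma 2.3. Hence $\tau T=0$ almost everywhere. Replacing the bodies by $B$ one at a time, as before, we get $\tau=0$. Q.E.D.

The proposition applies, for example, to any tuple of unit balls of $\ell_p$-norms with exponents $1<p<\infty$.

Two problems are not settled here. First, we do not know whether $L_{\mathbf C}$ is injective on $Val^{sm}_{n-k}$ for all bodies with $C^1$ boundary when $k\ge2$. By Theorem 3.1, a proof would have to use the smoothness of the valuation. Second, we do not characterize the isomorphisms whose inverse loses derivatives. By duality and Proposition 1.4, surjectivity requires (2) at every point, while (3) at every point is sufficient.

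## 4 Hard Lefschetz theorem from [6] and other earlier work.

The following result is the hard Lefschetz part of the main theorem of [6]. For Euclidean balls it was proved in [1] in the even case, and in [4] in general.

**4.1 Theorem.** *Let $0\le k\le n/2$, and let $C_1,\dots,C_{n-2k}$ have $C^\infty$ boundary and strictly positive Gauss curvature. Then $L_{\mathbf C}:Val_{n-k}^{sm}\to Val_k^{sm}$ is an isomorphism.*

We used it only for the surjectivity in Theorem 2.1(2). The paper [6] also proves the Hodge–Riemann relations for these bodies, which we do not extend.

Deducing injectivity by integrating Timorin's pointwise inequality is the method of [6]. In degree one it goes back to Hilbert and Alexandrov. Replacing the bodies by a ball one at a time, and the use of tight sets, follow the work of Shenfeld and van Handel [14] on the Alexandrov–Fenchel inequality. The induction over hyperplanes in Lemma 2.3 is modelled on [15] and [10].

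For $k=1$ the sufficiency in Theorem 2.1(1), and also Proposition 3.3, follow from the description of the equality cases of the Alexandrov–Fenchel inequality by Xiong and Zou [16]. So these two statements are new only for $k\ge2$. In finite dimensions, hard Lefschetz theorems for degenerate classes were obtained by de Cataldo and Migliorini [7], by Hu and Xiao [10], and by Hu [9].
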